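# Cut elimination and NP-completeness for QRC₁ from one finite model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nedeljković recently proved that his sequent calculus G3QRC₁ for the Quantified Reflection Calculus admits cut, and that derivability is NP-complete. We give a short, self-contained proof of both theorems. From a sequent we define a finite Kripke model in which truth translates directly into a cut-free derivation. Besides soundness, cut elimination then takes two inductions on formulas, with no structural lemmas and no cut reductions. The derivations obtained have quadratic size, which improves the known cubic bound and is optimal. NP-hardness is read off the same model and needs only one unary predicate.

## 1. Introduction

The Quantified Reflection Calculus QRC₁ of de Almeida Borges and Joosten [3] is a first-order modal logic whose formulas are built from atoms and ⊤ by ∧, ◇ and ∀. They proved the finite model property [3], also for constant domains [4], and Craig interpolation for single antecedents [5].

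### Previous proofs

Nedeljković [1] introduced the multiset sequent calculus G3QRC₁ and proved two main theorems.

* **Cut is admissible.** The proof uses seven preparatory results on derivations: variable renaming, eigenvariable renaming, substitution, ⊤-strengthening, weakening, inversion and contraction. A lexicographic induction with sixteen cases follows.
* **Derivability is NP-complete.** The upper bound uses cut elimination, normalization of witness terms, an ancestry relation on formula occurrences and a pruning lemma. These give derivations with $O(N^3)$ inferences for a sequent of length $N$. The lower bound assumes a binary relation symbol and infinitely many constants.

Independently, Perini Brogi and Joosten [2] proved cut admissibility for a different calculus for QRC₁, whose antecedents are single formulas. That restriction avoids contraction and permits an induction on the sum of the heights of the two premises. Their proof also works by permuting cuts and reducing each pair of principal rules. Both papers prove uniform interpolation.

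### What is new

We give a new proof of the following two theorems, which contain the main theorems of [1]. The definitions are in Sections 2 and 3.

**Theorem A.** *For a sequent $\Gamma_0\Rightarrow C_0$ of length $N$, the following are equivalent.*

* (a) *It is derivable in G3QRC₁, possibly with Cut.*
* (b) *It is valid.*
* (c) *$C_0$ is true at the world $\Gamma_0$ of the finite model defined in Section 3.*
* (d) *It has a cut-free derivation with at most $N^2$ sequents.*

*In particular, if $\Gamma\Rightarrow A$ and $\Delta,A\Rightarrow C$ have cut-free derivations, then so does $\Gamma,\Delta\Rightarrow C$.*

**Theorem B.** *Over any countable signature whose symbols and arities are recognizable in polynomial time, derivability in G3QRC₁ and in QRC₁ is in NP. It is NP-complete if some relation symbol has positive arity.*

The quadratic bound and the weaker hypothesis for hardness strengthen [1]. Section 6 also recovers the interpolation theorems of [1] in a few lines.

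The proof rests on one observation. Read upwards, the rules ∧L, ∀L and ◇4 each take one step into an antecedent formula and leave the succedent alone. We define both the accessibility relation and the valuation of a model by sequences of such steps. The witness for a true atom or a true diamond is then already a piece of a cut-free derivation, of length at most $N$. One induction therefore gives cut-free completeness, the finite model property and the NP certificate together.

### Credits

Proving cut elimination through cut-free completeness is classical; see Schütte [9]. Our model is a quantified version of the canonical tree of a strictly positive formula, used by Dashkov [6] and Beklemishev [7]. Our derivations are goal-directed in the sense of Miller, Nadathur, Pfenning and Scedrov [8].

The finite model construction in [1, §6.3] has counterparts of our Lemmas 1 and 2. It works with saturated antecedents and is justified there using cut admissibility, contraction and weakening. Following a single sequence of steps instead of saturating removes all three dependencies and gives the size bound.

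We use no result of [1] or [2]. The only theorem we import is the NP-completeness of Set Splitting [10].

## 2. The calculus and its soundness

A *term* is a variable or a constant. Formulas are given by
$$A::=\top\mid S(t_1,\dots,t_k)\mid A\wedge A\mid\Diamond A\mid\forall x\,A .$$
As in [1], formulas are identified up to renaming of bound variables, and the substitution $A[t/x]$ avoids capture. The *parameters* of a formula are its constants and free variables.

The *length* of a formula is defined by
$$|\top|=1,\quad |S(t_1,\dots,t_k)|=k+1,\quad |A\wedge B|=|A|+|B|+1,\quad |\Diamond A|=|\forall xA|=|A|+1 .$$
Substitution preserves length. A *sequent* $\Gamma\Rightarrow C$ consists of a finite multiset $\Gamma$ of formulas and a formula $C$. The length of a multiset or sequent is the sum of the lengths of its formulas.

Derivations in G3QRC₁ are finite trees built from the following rules. In Id, $P$ is an atom. In ∀R, the eigenvariable $y$ is not free in the conclusion.

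$$
\frac{}{\Gamma,P\Rightarrow P}\ \mathrm{Id}
\qquad
\frac{}{\Gamma\Rightarrow\top}\ \top\mathrm R
\qquad
\frac{\Gamma\Rightarrow A\qquad\Delta,A\Rightarrow C}{\Gamma,\Delta\Rightarrow C}\ \mathrm{Cut}
$$

$$
\frac{\Gamma,A,B\Rightarrow C}{\Gamma,A\wedge B\Rightarrow C}\ {\wedge}\mathrm L
\qquad
\frac{\Gamma,\forall xA,A[t/x]\Rightarrow C}{\Gamma,\forall xA\Rightarrow C}\ \forall\mathrm L
\qquad
\frac{A\Rightarrow\Diamond B}{\Gamma,\Diamond A\Rightarrow\Diamond B}\ \Diamond4
$$

$$
\frac{\Gamma\Rightarrow A\qquad\Gamma\Rightarrow B}{\Gamma\Rightarrow A\wedge B}\ {\wedge}\mathrm R
\qquad
\frac{\Gamma\Rightarrow A[y/x]}{\Gamma\Rightarrow\forall xA}\ \forall\mathrm R
\qquad
\frac{A\Rightarrow B}{\Gamma,\Diamond A\Rightarrow\Diamond B}\ \Diamond\mathrm K
$$

A *model* has a nonempty set of worlds, a transitive relation $R$ on it, and a nonempty domain $D$. It interprets each constant by an element of $D$ and, at each world, each $k$-ary relation symbol by a subset of $D^k$. An assignment $g$ of elements of $D$ to the variables gives each term $t$ a value $g(t)$.

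Truth $w,g\Vdash A$ is defined as usual. In particular, $\forall$ ranges over $D$, and $w,g\Vdash\Diamond A$ means that $v,g\Vdash A$ for some $v$ with $wRv$. A sequent $\Gamma\Rightarrow C$ is *valid* if, in every model, $w,g\Vdash C$ whenever all members of $\Gamma$ are true at $w,g$.

As in first-order logic, the only terms whose values affect the truth of $A$ are its parameters, and
$$w,g\Vdash A[t/x]\iff w,g[x:=g(t)]\Vdash A. \tag{1}$$
Both facts follow by the usual induction on $A$, with bound variables chosen different from $x$ and $t$. The extra case ◇ is immediate, because values of terms do not depend on the world.

**Proof of (a) ⇒ (b).** The axioms are valid, and ∧L, ∧R and Cut clearly preserve validity. So does ∀L, since $\forall xA$ implies $A[t/x]$ by (1).

For ∀R, let $\Gamma$ be true at $w,g$ and let $d\in D$. Then $\Gamma$, and hence $A[y/x]$, is true at $w,g[y:=d]$. Since $y$ is not free in $\forall xA$, (1) gives $w,g[x:=d]\Vdash A$.

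For the modal rules, let $wRv$ and $v,g\Vdash A$. The premise makes $B$ or $\Diamond B$ true at $v,g$. Since $R$ is transitive, $w,g\Vdash\Diamond B$ in either case. ∎

## 3. Cut elimination

Fix a sequent $\Gamma_0\Rightarrow C_0$ of length $N$. Let $Z$ be any set of $N$ variables not free in it, and let $T$ consist of $Z$ and the parameters of the sequent. In this section all formulas have their parameters in $T$.

### Descents

A *descent* from a multiset $\Gamma$ to a formula $F$ is a sequence $F_0,\dots,F_k=F$ with $k\ge0$ and $F_0\in\Gamma$, in which each step has one of the following forms.

| Step | Corresponding rule |
|---|---|
| $A\wedge B\mapsto A$ or $A\wedge B\mapsto B$ | ∧L |
| $\forall xA\mapsto A[t/x]$, with $t\in T$ | ∀L |
| $\Diamond A\mapsto A$ | ◇4 |

A descent is *local* if it has no step of the third kind. Every step shortens the formula, so a descent has at most $|\Gamma|$ entries.

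Start at $\Gamma\Rightarrow C$ and apply the corresponding rules upwards, with principal formulas $F_0,\dots,F_{k-1}$ in turn. Each application puts the next entry into the antecedent and keeps $C$. Only ◇4 puts a condition on $C$. This shows:

> (∗) Suppose that $\Gamma$ descends to $F$, and that the descent is local or $C$ begins with ◇. Then $\Gamma\Rightarrow C$ follows from some sequent $\Delta,F\Rightarrow C$ by a chain of one-premise inferences. The chain has at most $|\Gamma|$ sequents, counting both ends.

### The model

Put
$$\Gamma\mathrel R\{A\}\iff\Gamma\text{ descends to }\Diamond A .$$
This relation is transitive, because a descent to $\Diamond A$ can be continued by $\Diamond A\mapsto A$ and then by any descent from $\{A\}$.

The worlds are $\Gamma_0$ and its $R$-successors. There are finitely many, since there are finitely many descents from $\Gamma_0$. Each world has length at most $|\Gamma_0|$.

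The domain is $T$. An atom holds at a world according to the rule
$$S\text{ holds of }(t_1,\dots,t_k)\text{ at }\Gamma\iff\Gamma\text{ descends locally to }S(t_1,\dots,t_k).$$
Let each constant and variable in $T$ denote itself, and give all other terms arbitrary values. We write $\Gamma\Vdash A$ for truth at the world $\Gamma$ under this assignment. By (1),
$$\Gamma\Vdash\forall xA\iff\Gamma\Vdash A[t/x]\text{ for all }t\in T. \tag{2}$$

**Lemma 1.** *If a world $\Gamma$ descends locally to $F$, then $\Gamma\Vdash F$. In particular, every member of $\Gamma$ is true at $\Gamma$.*

*Proof.* Use induction on $|F|$, for all worlds at once. For $\top$ and atoms the claim holds by definition.

If $F=A\wedge B$, the local descent extends to both $A$ and $B$, which are true at $\Gamma$ by induction. If $F=\forall xA$, it extends to every $A[t/x]$ with $t\in T$, and we use induction and (2).

If $F=\Diamond A$, then $\Gamma\mathrel R\{A\}$, and $\{A\}\Vdash A$ by induction. ∎

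**Lemma 2.** *Let $\Gamma$ be a world and let $|C|\le|C_0|$. If $\Gamma\Vdash C$, then $\Gamma\Rightarrow C$ has a cut-free derivation with at most $N|C|$ sequents. Its eigenvariables lie in $Z$, and its formulas have length at most $N$ and parameters in $T$.*

*Proof.* Use induction on $|C|$, for all worlds at once. Note that $|\Gamma|+|C|\le N$.

* **$C=\top$.** Use ⊤R.
* **$C$ is an atom.** Then $\Gamma$ descends locally to $C$. By (∗), the sequent follows from some $\Delta,C\Rightarrow C$, which is an instance of Id.
* **$C=A\wedge B$.** Apply the induction hypothesis to $A$ and to $B$, and then use ∧R.
* **$C=\forall xB$.** Fewer than $N$ variables are free in $\Gamma\Rightarrow C$, so some $z\in Z$ is not free in it. By (2), $\Gamma\Vdash B[z/x]$. Apply the induction hypothesis and then ∀R.
* **$C=\Diamond B$.** Then $\Gamma$ descends to some $\Diamond A$ with $\{A\}\Vdash B$. By (∗), the sequent follows from some $\Delta,\Diamond A\Rightarrow\Diamond B$. This follows by ◇K from $A\Rightarrow B$, which is derivable by induction.

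Each case adds at most $N$ sequents to the derivations supplied by the induction hypothesis, so there are at most $N|C|$ in all. The conditions on eigenvariables and formulas hold by construction. ∎

**Proof of Theorem A.** We proved (a) ⇒ (b) in Section 2. By Lemma 1, all members of $\Gamma_0$ are true at the world $\Gamma_0$, which gives (b) ⇒ (c). Lemma 2 gives (c) ⇒ (d), and (d) ⇒ (a) is trivial. Finally, the conclusion of a cut with derivable premises satisfies (a), and hence (d). ∎

### Remarks

1. The implication (c) ⇒ (d) and Lemma 1 give every underivable sequent a finite countermodel. The domain is constant and has at most $2N$ elements.

2. The semantics of [1] lets domains grow along $R$. The soundness proof is unchanged in that setting, with $d$ ranging over the domain of $w$, because an assignment at $w$ is also an assignment at each successor. Our models are a special case, so (b) may be read in either semantics.

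3. Weakening, contraction and substitution preserve validity, so they too are admissible in the cut-free calculus. We do not obtain height bounds for them, or a stepwise cut-reduction procedure. The proof is nevertheless effective: it computes a cut-free derivation from the end-sequent alone.

4. The quadratic bound is optimal up to a constant factor. Fix an atom $P$ and consider $\Diamond^nP\Rightarrow\Diamond P\wedge\dots\wedge\Diamond P$ with $n$ conjuncts. This is a valid sequent of length $O(n)$. Read upwards, a cut-free derivation must first split the succedent, so it contains $n$ disjoint derivations of $\Diamond^nP\Rightarrow\Diamond P$. Each needs $n$ modal inferences to reach an axiom.

## 4. The Hilbert system

To state Theorem B for QRC₁ itself, we check that it agrees with the sequent calculus. Its axioms and rules [3] are as follows.

* **H1.** $A\vdash\top$, $\;A\vdash A$, $\;A\wedge B\vdash A$ and $A\wedge B\vdash B$. From $A\vdash B$ and $A\vdash C$ infer $A\vdash B\wedge C$. From $A\vdash B$ and $B\vdash C$ infer $A\vdash C$.
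* **H2.** $\Diamond\Diamond A\vdash\Diamond A$ and $\Diamond\forall xA\vdash\forall x\Diamond A$. From $A\vdash B$ infer $\Diamond A\vdash\Diamond B$.
* **H3.** From $A\vdash B$ infer $A\vdash\forall xB$, if $x$ is not free in $A$. From $A[t/x]\vdash B$ infer $\forall xA\vdash B$.
* **H4.** From $A\vdash B$ infer $A[t/x]\vdash B[t/x]$.
* **H5.** From $A[c/x]\vdash B[c/x]$ infer $A\vdash B$, if the constant $c$ occurs in neither $A$ nor $B$.

In [3], $t$ must be free for $x$, and formulas are not identified up to renaming of bound variables. This makes no difference. For a new variable $y$, H1 and H3 prove $\forall xA$ and $\forall y\,A[y/x]$ from each other. By H1–H3, such equivalences are preserved under ∧, ◇ and ∀.

**Proposition 3.** *$\Gamma\Rightarrow C$ is derivable in G3QRC₁ if and only if QRC₁ proves $\bigwedge\Gamma\vdash C$, where $\bigwedge\varnothing=\top$.*

*Proof.* From left to right, translate a derivation rule by rule. H1 makes the order and bracketing of conjunctions irrelevant and handles contexts. It also covers Id, ⊤R, ∧L, ∧R and Cut. For ∀L, use $\forall xA\vdash A[t/x]$, which follows from H3. For ∀R, H3 yields the succedent $\forall y\,A[y/x]$, which is a renaming of $\forall xA$. For ◇K use the rule of H2, and for ◇4 follow it by $\Diamond\Diamond B\vdash\Diamond B$.

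For the converse, by Theorem A it suffices to show that QRC₁ proves only valid statements. This is clear for H1, and follows from (1) for H4. For H2 and H3 the argument is as in Section 2; in addition, a world witnessing $\Diamond\forall xA$ witnesses $\Diamond A$ for every value of $x$.

For H5, given a model and $w,g$, reinterpret $c$ as $g(x)$. The truth values of $A$ and $B$ at $w,g$ do not change. By (1), they now equal those of $A[c/x]$ and $B[c/x]$. So validity of the premise gives validity of the conclusion. ∎

## 5. Proof of Theorem B

By Proposition 3 it suffices to treat G3QRC₁.

**Membership in NP.** A derivable sequent of length $N$ has the derivation given by Lemma 2, with at most $N^2$ sequents. Read upwards, an inference increases the number of antecedent formulas by at most one. So each sequent has at most $N+N^2$ formulas, each of length at most $N$.

We may choose $Z$ and the bound variables among the first $3N$ variables, and all other symbols come from the input. The derivation therefore has polynomial bit length. Guess it and check each inference in polynomial time, comparing formulas after renaming their bound variables canonically.

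**Hardness.** An instance of Set Splitting consists of nonempty sets $U_1,\dots,U_m\subseteq\{1,\dots,n\}$, with $m\ge1$. The question is whether $1,\dots,n$ can be coloured with two colours so that each $U_j$ contains both colours. This problem is NP-complete [10].

First suppose that there is a binary relation symbol $E$. Take distinct variables $u,v,x_1,\dots,x_n,y_1,\dots,y_m$, and put
$$A(\bar x)=\bigwedge_{j\le m}\ \bigwedge_{i\in U_j}E(y_j,x_i),\qquad B=\bigwedge_{j\le m}\bigl(E(y_j,u)\wedge E(y_j,v)\bigr).$$
The sequent
$$\forall x_1\dots\forall x_n\,\Diamond A(\bar x)\ \Rightarrow\ \Diamond B \tag{3}$$
can be written down in polynomial time.

In its model, the successors of $\Gamma_0$ are the worlds $\{A(\bar t)\}$ with $\bar t\in T^n$. A formula $E(r,s)$ is true at such a world exactly when it is a conjunct of $A(\bar t)$. By Theorem A, (3) is therefore derivable if and only if some $\bar t\in T^n$ satisfies
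$$\{u,v\}\subseteq\{t_i:i\in U_j\}\quad\text{for every }j .$$
Given such a tuple, colour $i$ according to whether $t_i=u$; this splits every $U_j$. Conversely, a splitting with colours named $u$ and $v$ is such a tuple.

Now suppose only that some relation symbol $S$ has positive arity. Write $Q(s)$ for $S(s,\dots,s)$, and use (3) with the abbreviation
$$E(r,s):=\Diamond\bigl(Q(r)\wedge\Diamond Q(s)\bigr).$$
The only additional worlds are the successors of the worlds $\{A(\bar t)\}$. These are $\{Q(y_j)\wedge\Diamond Q(t_i)\}$ and $\{Q(t_i)\}$, for $j\le m$ and $i\in U_j$.

None of them satisfies $B$, since $E(r,s)$ requires two consecutive $R$-steps. Among them, $Q(r)\wedge\Diamond Q(s)$ holds exactly at a world of the first kind with $(y_j,t_i)=(r,s)$. So it is still true that $E(r,s)$ holds at $\{A(\bar t)\}$ exactly when it is a conjunct of $A(\bar t)$, and the same argument applies. ∎

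The hypothesis on arities is necessary unless P = NP. If all relation symbols are nullary, all quantifiers are vacuous and can be deleted. The model then has at most $N$ worlds, and condition (c) can be checked in polynomial time.

## 6. Interpolation

We use the same interpolant as [1, 2], obtained by replacing atoms with ⊤. The *symbols* of a formula are its relation symbols and its parameters.

Let $H$ be a finite set of relation symbols, constants and variables, and choose all bound variables outside $H$. Let $A^-$ result from $A$ by replacing with ⊤ every atom that contains a member of $H$. Since ∧, ◇ and ∀ are monotone, $A\Rightarrow A^-$ is valid. For $x\notin H$, inspection of the atoms gives
$$(A[t/x])^-=(A^-[t/x])^-,\qquad\text{and this equals }A^-[t/x]\text{ if }t\notin H. \tag{4}$$

**Lemma 4.** *If $\Gamma\Rightarrow C$ is valid, so is $\Gamma^-\Rightarrow C^-$.*

*Proof.* Take the derivation given by Lemmas 1 and 2, with $Z$ disjoint from $H$. Replace every formula $F$ in it by $F^-$.

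Axioms remain axioms, although Id may become ⊤R. Every inference other than ∀L remains an instance of the same rule. For ∀R this uses (4) and the fact that the eigenvariable lies outside $H$.

A ∀L inference still preserves validity, because $\forall xA^-$ implies $A^-[t/x]$, which implies $(A^-[t/x])^-=(A[t/x])^-$. So every sequent of the new tree is valid. ∎

**Corollary 5 (contextual uniform interpolation).** *Let $A$ be a formula and $\Lambda$ a set of symbols. There is a formula $A_\Lambda$, whose symbols belong to both $A$ and $\Lambda$, with the following properties.*

1. *$A\Rightarrow A_\Lambda$ is derivable.*
2. *Whenever all symbols of $\Delta$ and $C$ lie in $\Lambda$, the sequent $A,\Delta\Rightarrow C$ is derivable if and only if $A_\Lambda,\Delta\Rightarrow C$ is.*

*Proof.* Let $H$ be the set of symbols of $A$ outside $\Lambda$, and put $A_\Lambda=A^-$. By Theorem A we may argue with validity, so the first property was noted above. In the second, $\Delta^-=\Delta$ and $C^-=C$, so Lemma 4 gives the forward implication. The reverse implication follows from the first property by Cut. ∎

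The split-context Craig theorem of [1] is a special case. If $\Gamma_1,\Gamma_2\Rightarrow C$ is derivable, take $A=\bigwedge\Gamma_1$ and let $\Lambda$ be the set of symbols of $\Gamma_2$ and $C$. Then $\Gamma_1\Rightarrow A_\Lambda$ and $\Gamma_2,A_\Lambda\Rightarrow C$ are derivable, and $A_\Lambda$ uses only relation symbols, constants and free variables common to the two sides.

## References

[1] M. Nedeljković, *A sequent calculus for the Quantified Reflection Calculus QRC₁: cut-elimination, interpolation, and NP-completeness*, arXiv:2611.33345, 2026.

[2] C. Perini Brogi and J. J. Joosten, *Modular proof analysis and cut elimination for the Reflection Calculi RC₁ and QRC₁*, arXiv:2611.01248, 2026.

[3] A. de Almeida Borges and J. J. Joosten, *Quantified Reflection Calculus with one modality*, Advances in Modal Logic 13, 2020. arXiv:2003.13651.

[4] A. de Almeida Borges and J. J. Joosten, *An escape from Vardanyan's theorem*, Journal of Symbolic Logic 88, 2023. arXiv:2102.13091.

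[5] A. de Almeida Borges and J. J. Joosten, *Strictly positive fragments of the provability logic of Heyting Arithmetic*, arXiv:2312.14727.

[6] E. V. Dashkov, *On the positive fragment of the polymodal provability logic GLP*, Mathematical Notes 91, 2012.

[7] L. D. Beklemishev, *Positive provability logic for uniform reflection principles*, Annals of Pure and Applied Logic 165, 2014. arXiv:1304.4396.

[8] D. Miller, G. Nadathur, F. Pfenning and A. Scedrov, *Uniform proofs as a foundation for logic programming*, Annals of Pure and Applied Logic 51, 1991.

[9] K. Schütte, *Syntactical and semantical properties of simple type theory*, Journal of Symbolic Logic 25, 1960.

[10] L. Lovász, *Coverings and colorings of hypergraphs*, Proceedings of the Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing, Utilitas Mathematica, 1973, 3–12.
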